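\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
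\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{A short proof of generation for tempered Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Vilonen proved that the Hodge filtration on a tempered Harish-Chandra sheaf is generated by its lowest piece. We give a proof that uses no minimal $K$-types, no vanishing theorems and no geometry of the moment map. It rests on the Cauchy--Schwarz inequality on $\PP^1$ and the self-duality of a polarized Hodge module.
\end{abstract}

\maketitle

\section{Introduction}

Schmid and Vilonen \cite{SV} proposed that unitarity for a real reductive group should be studied through Hodge theory. An irreducible Harish-Chandra module with real infinitesimal character is the space of sections of a twisted $\cD$-module on the flag variety, and this $\cD$-module carries a canonical Hodge filtration. Davis and Vilonen \cite{DV3} showed that the filtration detects unitarity. Their argument deforms a general representation to a tempered one, where they have the following result, first obtained in \cite{DV2}.

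\begin{thm*}
On an irreducible tempered Harish-Chandra sheaf with real infinitesimal character, the lowest Hodge piece generates the whole Hodge filtration.
\end{thm*}

The purpose of this note is to give a simpler proof. The precise statement, which is that of \cite[Theorem 3.1]{DV2}, is Theorem~\ref{main} below.

We know of two earlier proofs, and both reduce to principal series of split groups. For these, the proof in \cite{DV2} has three ingredients. The first is a presentation of the sheaf as $\cD_0\otimes_{U(\fk)}\C$, taken from representation theory. The second is that $\fk$ cuts out a complete intersection in the cotangent bundle, so that the order filtration on this presentation has a Koszul resolution and is Cohen--Macaulay and self-dual. The third, and deepest, is the theorem of \cite{DV1} that minimal $K$-types lie in the lowest Hodge piece. The proof in \cite[\S 9]{DV3} also treats non-linear groups, which we do not consider. Its key input is a global generation theorem for Hodge filtrations, which depends on a twisted Kodaira vanishing theorem and on the Hodge theory of the big projective in category $\cO$.

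None of these ingredients is needed here. For a split group, the wedge product of a basis of $\fk$ is an anticanonical section $f$ on the flag variety, and the tempered sheaf contains the half-form $u=f^{-1/2}$. To say that $u$ lies in $F_0$ is to say that $|f|^{-s}$ is integrable for $s<1$. This holds for \emph{every} non-zero anticanonical section, by an estimate in one variable. Next, self-duality represents any element of $F_p$ by a cocycle. Evaluating the cocycle on the fundamental class of $\fk$ gives an operator of order at most $p$ that carries $u$ to the given element. No presentation of the module is used, and the Koszul complex need only be exact on the open orbit, where it is the Spencer complex.

The reduction to split groups, and the idea of playing the Koszul complex of $\fk$ against self-duality, are due to Davis and Vilonen \cite{DV2}. Ginzburg \cite{G} had earlier used duality to compare Hodge and order filtrations on another $\cD$-module. The integrability statement is the known bound $\operatorname{lct}(G/B)\geq 1/2$; see Pasquier \cite{P} and Smirnov \cite{Sm}. We prove it directly, following Smirnov's idea of propagating integrability along fibers, with an explicit inequality in place of Hwang's product theorem \cite{Hw}.

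\section{Tempered Harish-Chandra sheaves}\label{sec:sheaves}

Let $G$ be a connected complex reductive group, $\theta$ an involution, $K=G^\theta$, and $\cB$ the flag variety. Gothic letters denote Lie algebras, and the roots of a Borel subgroup are negative. The sheaves $\cD_\lambda$ of twisted differential operators are normalized so that $\cD_\rho=\cD_\cB$. Thus $\cD_0$ acts on the line bundle $\omega_\cB^{1/2}$ of half-forms. We always take $\lambda$ real and dominant.

An irreducible $K$-equivariant $\cD_\lambda$-module has the form $\cM=j_{!*}\gamma$, where $j\colon Q\to\cB$ is a $K$-orbit and $\gamma$ is an equivariant twisted connection of rank one. Fix a point $o\in Q$ and a $\theta$-stable maximal torus $T$ fixing $o$, and let $\fa\subset\ft$ be the $(-1)$-eigenspace of $\theta$. A root $\alpha$ is \emph{real} if $\theta\alpha=-\alpha$. One calls $\cM$ \emph{tempered} if $\Gamma(\cM)$ is an irreducible tempered Harish-Chandra module. Like the earlier proofs, we start from the classification of these sheaves \cite[\S\S 8, 12]{HMSW}, in the form recalled in \cite[\S 2]{DV2}. If $\cM$ is tempered, then
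\begin{enumerate}
\item[(T1)] $\lambda|_\fa=0$;
\item[(T2)] $\gamma$ is \emph{clean}, that is, $j_!\gamma=j_{!*}\gamma=j_*\gamma$;
\item[(T3)] $\theta$ permutes the positive roots that are not real.
\end{enumerate}
This is all that we use about tempered representations.

\section{Tempered Hodge modules}\label{sec:hodge}

The sheaf $j_{!*}\gamma$ underlies a pure twisted Hodge module of weight $\dim Q$, normalized by $F_{-1}\gamma=0$ and $F_0\gamma=\gamma$. Its Hodge filtration is $K$-stable. When $\gamma$ is clean, this filtration agrees with that of $j_*\gamma$, since morphisms of mixed Hodge modules are strict \cite{S2}.

\begin{thm}\label{main}
Let $\cM=j_{!*}\gamma$ be tempered, and put $c=\codim Q$. Then
\[ F_p\cM=F_{p-c}\cD_\lambda\cdot F_c\cM\qquad\text{for all $p$.}\]
\end{thm}

Apart from the formulas for smooth pullback and closed embeddings, the proof uses two general facts about Hodge modules, and only on affine space. Let $D$ be the Weyl algebra of $\A^n$ with its order filtration. Let $A\mapsto A^t$ be the anti-involution with $x_i^t=x_i$ and $\partial_i^t=-\partial_i$.

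\smallskip\noindent
(H1) \emph{The lowest piece is a multiplier ideal} \cite[Proposition 9.1]{MP}. Let $h$ be a non-zero square-free polynomial. Give $M=\C[x,h^{-1}]h^{-1/2}$ its Hodge filtration as the direct image of the rank one connection $\cO h^{-1/2}$ on $\{h\neq0\}$, a rational variation of type $(0,0)$. Then $h^{-1/2}\in F_0M$ if and only if $|h|^{-s}$ is locally integrable for all $0<s<1$.

\smallskip\noindent
(H2) \emph{Self-duality} \cite[5.1.13, 5.2.10]{S1}. Let $M$ underlie a polarizable rational Hodge module of weight $n$ on $\A^n$. Choose a resolution $R_\bullet\to M$ by finitely generated filtered free $D$-modules that is exact on each $F_k$. View $E=\Ext^n_D(M,D)$ as a left module through $A\mapsto A^t$. Then there is an isomorphism $M\cong E$ under which each element of $F_pM$ is represented by a cocycle $\psi\colon R_n\to D$ with
\begin{equation}\label{eq:order}
\psi(F_kR_n)\subset F_{k+p-n}D\qquad\text{for all $k$.}
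\end{equation}
(The shift by $n$ can be read off from the Spencer resolution of $M=\C[x]$.)

\section{The split case}\label{sec:split}

In this section $G$ is semisimple and $\theta$ acts on $T$ by inversion. We write $K^\circ$ for the identity component of $K$ and $n=\dim\cB$. Choose root vectors $e_\alpha$. The elements $e_\alpha+\theta e_\alpha$ with $\alpha>0$ form a basis $\xi_1,\dots,\xi_n$ of $\fk$, and as vector fields they give a basis of the tangent space at $o$. So
\[ f=\xi_1\wedge\dots\wedge\xi_n\in\Gamma(\cB,\omega_\cB^{-1}) \]
is non-zero, and $Q=\{f\neq0\}$ is the open $K^\circ$-orbit. The Borel subgroup at $o$ meets its image under $\theta$ in $T$. Hence the stabilizer of $o$ in $K^\circ$ lies in $T^\theta$, a group killed by $2$.

\begin{thm}\label{thm:split}
Let $\gamma$ be a clean $K^\circ$-equivariant $\cD_0$-connection of rank one on $Q$, and let $\cM=j_*\gamma$. Then $\gamma$ has a nowhere vanishing invariant section $u$, and $F_p\cM=F_p\cD_0\cdot u$ for all $p$.
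\end{thm}

The proof occupies three lemmas. By a \emph{line} we mean a fiber of the $\PP^1$-fibration of $\cB$ attached to a simple root. The bundle $\omega_\cB^{-1}$ has degree $2$ on each line, and any two points are joined by a chain of lines.

By a \emph{chart} we mean a translate $\A^n\subset\cB$ of the big cell. On a chart, write $f=h\,\partial_1\wedge\dots\wedge\partial_n$ and trivialize half-forms by $\sqrt{dx}$. Then $\cD_0$ becomes $D$, and $\xi\in\fk$ acts by $\tilde\xi=\xi+\frac12\dv\xi$. As $\fk$ is reductive, $\operatorname{ad}\xi$ has trace zero. So $f$ is invariant, which says that $\xi(h)=h\dv\xi$. We obtain
\begin{equation}\label{eq:half}
\tilde\xi^{\,t}=-\tilde\xi,\qquad \tilde\xi=h^{-1/2}\circ\xi\circ h^{1/2}.
\end{equation}

\begin{lem}\label{lem:section}
The divisor of $f$ is reduced, and $\gamma$ has a nowhere vanishing invariant section $u$. On each chart, $u\mapsto h^{-1/2}$ identifies $\cM$ with $\C[x,h^{-1}]h^{-1/2}$.
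\end{lem}

\begin{proof}
Let $\ell$ be the line of type $\alpha$ through $o$. The element $e_\alpha+\theta e_\alpha$ is semisimple in the root $\mathfrak{sl}_2$, so it vanishes at two points of $\ell$. These are zeros of $f|_\ell$, which has degree $2$, so all zeros of $f|_\ell$ are simple. Every prime divisor has non-zero degree on one of these lines and therefore meets it. Hence $f$ is reduced.

The local holomorphic sections of $\gamma$ killed by $\fk$ form a local system $\V$ of rank one on $Q$. Its monodromy takes values $\pm1$, because the stabilizer of $o$ is killed by $2$. On a chart, \eqref{eq:half} shows that the flat sections of $\gamma$ are $h^{1/2}\V$. Around a component of $\{h=0\}$, cleanness forbids $h^{1/2}\V$ to have monodromy $1$, so it has monodromy $-1$. Since $h$ is reduced, $\V$ has monodromy $1$ there. As $\cB$ is simply connected, $\V$ is trivial. A non-zero global section $u$ is $K^\circ$-invariant, hence algebraic and nowhere zero. The last assertion follows from \eqref{eq:half}, since the equations $\tilde\xi u=0$ determine the connection on $Q$.
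\end{proof}

\begin{lem}\label{lem:integrable}
For $0<s<1$, the function $|f|^{-s}$ is locally integrable on $\cB$.
\end{lem}

\begin{proof}
Give $\PP^1$ and $\cO(1)$ their $SU(2)$-invariant metrics. For a non-zero section $a$ of $\cO(1)$, put $\|a\|=\max|a|$. Then $\int|a|^{-2s}=\kappa\|a\|^{-2s}$, where $\kappa$ is finite because $s<1$, and is independent of $a$ by symmetry. Any section $q$ of $\cO(2)$ is a product $ab$ of two such sections or is zero, so Cauchy--Schwarz gives
\begin{equation}\label{eq:line}
\int_{\PP^1}|q|^{-s}\ \leq\ \kappa\,\|a\|^{-s}\|b\|^{-s}\ \leq\ \kappa\,|q(z)|^{-s}\qquad\text{for all $z\in\PP^1$.}
\end{equation}

Let $W\supset Q$ be the set of points near which $|f|^{-s}$ is integrable, and let $\ell$ be a line meeting $W$. Write an analytic neighborhood of $\ell$ as $Y\times\PP^1$, with $\omega_\cB^{-1}$ pulled back from $\cO(2)$. After shrinking $Y$, there is a disc $\Delta\subset\PP^1$ such that $|f|^{-s}$ is integrable on $Y\times\Delta$. Apply \eqref{eq:line} to $q=f(y,\cdot)$ and integrate over $(y,z)\in Y\times\Delta$. This gives
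\[ \operatorname{vol}(\Delta)\int_{Y\times\PP^1}|f|^{-s}\ \leq\ \kappa\int_{Y\times\Delta}|f|^{-s}\ <\ \infty. \]
So $W$ contains every line that it meets, and hence $W=\cB$.
\end{proof}

\begin{lem}\label{lem:dual}
Let $M$ be the module of sections of $\cM$ on a chart. If $u\in F_0M$, then $F_pM\subset F_pD\cdot u$ for all $p$.
\end{lem}

\begin{proof}
By cleanness, $M$ is pure of weight $n$, so we may choose $R_\bullet$ and $M\cong E$ as in (H2). Let $C_\bullet=D\otimes\bigwedge^\bullet\fk$ be the Koszul complex, obtained from the standard resolution of the trivial $\fk$-module by extending scalars along $\xi\mapsto\tilde\xi$. Place $\bigwedge^i\fk$ in filtration degree $i$. Since $u\in F_0M$ is killed by $\fk$, the rule $1\mapsto u$ is a filtered augmentation $C_\bullet\to M$. The terms of $C_\bullet$ are filtered free, so this lifts to a filtered chain map $\phi\colon C_\bullet\to R_\bullet$.

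Put $v=\phi(\xi_1\wedge\dots\wedge\xi_n)\in F_nR_n$. The bracket terms in the differential of $\xi_1\wedge\dots\wedge\xi_n$ have coefficients $\pm\operatorname{tr}\operatorname{ad}\xi_i=0$, so $dv\in\sum_i\tilde\xi_iR_{n-1}$. Thus a coboundary $\psi\colon R_n\to D$ has $\psi(v)\in\sum_i\tilde\xi_iD$, and then $\psi(v)^tu=0$ by \eqref{eq:half}. We therefore have a well-defined $D$-linear map
\[ \tau\colon M\cong E\longrightarrow M,\qquad [\psi]\longmapsto\psi(v)^t\,u. \]
By \eqref{eq:order}, it sends $F_pM$ into $F_pD\cdot u$.

Now invert $h$. The $\xi_i$ become a frame of the tangent bundle, so by \eqref{eq:half} the complex $C_\bullet$ becomes the Spencer resolution of $\cO$, twisted by $h^{-1/2}$. In particular it resolves $M$, and $\phi$ becomes a homotopy equivalence. Hence $\tau$ becomes the composite of the isomorphisms
\[ M\ \cong\ E[h^{-1}]\ \xrightarrow{\ \psi\mapsto\psi(v)\ }\ D[h^{-1}]\Big/\sum_i\tilde\xi_iD[h^{-1}]\ \xrightarrow{\ A\mapsto A^tu\ }\ M. \]
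The only endomorphisms of a rank one connection on a connected variety are scalars. So $\tau$ is a non-zero scalar, and $F_pM=\tau(F_pM)\subset F_pD\cdot u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Lemma~\ref{lem:section} provides $u$. Lemma~\ref{lem:integrable} and (H1) give $u\in F_0\cM$, and hence $F_p\cD_0\cdot u\subset F_p\cM$. The reverse inclusion is Lemma~\ref{lem:dual}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We return to the setting of section~\ref{sec:sheaves} and show that $\cM$ is locally the product of a split example with a module of delta functions.

By (T3), for a simple root $\beta$ the element $\beta+\theta\beta$ is zero if $\beta$ is real, and is a sum of two positive roots otherwise. So the real roots are exactly the roots in the span of the real simple roots. Let $P$ be the parabolic subgroup containing the Borel at $o$ whose Levi factor $Z\supset T$ has these roots. Let $L=[Z,Z]$, and let $V$ be the unipotent radical of the opposite parabolic. All four groups are $\theta$-stable by (T3).

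The fiber through $o$ of $\pi\colon\cB\to G/P$ is the flag variety $\cB_L$ of $L$. The coroots of $L$ lie in $\fa$. So $\theta$ inverts the maximal torus $T\cap L$, and by (T1) the twist $\lambda$ restricts to the twist $0$ on $\cB_L$. The set $Q_L=Q\cap\cB_L$ is the orbit of $o$ under $K\cap P$. This group acts on $\cB_L$ through $Z^\theta$, which normalizes $L^\theta$, so $Q_L$ is the open orbit of section~\ref{sec:split}. Let $\gamma_L$ be the restriction of $\gamma$ to $Q_L$, and let $\cN$ be its direct image on $\cB_L$.

The action map identifies $V\times\cB_L$ with an open set $\Omega\subset\cB$, on which $\cD_\lambda=\cD_V\boxtimes\cD_0$. Since $P$ is $\theta$-stable, the orbit $\pi(Q)$ is closed and is fixed pointwise by $\theta$. The first property shows that the $K$-translates of $\Omega$ cover $\overline Q$, so it suffices to prove the theorem on $\Omega$. The second shows that
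\[ Q\cap\Omega=V^\theta\times Q_L. \]
By $V^\theta$-equivariance, $\gamma$ is pulled back from $\gamma_L$ on this set. Therefore
\[ \cM|_\Omega=i_*\cO_{V^\theta}\boxtimes\cN, \]
where $i\colon V^\theta\to V$ is the inclusion. The same decomposition holds for $j_!\gamma$, so $\gamma_L$ is clean by (T2), and Theorem~\ref{thm:split} applies to $\cN$.

In exponential coordinates $(y,z)$ on $V$, the subgroup $V^\theta$ is the linear subspace $z_1=\dots=z_c=0$. The formulas for smooth pullback and closed embeddings \cite{S1,S2} now read
\[ F_p\cM|_\Omega=\sum_{\nu\in\mathbb{Z}_{\geq0}^c}\cO_{V^\theta}\,\partial_z^\nu\delta\boxtimes F_{p-c-|\nu|}\cN, \]
where $\delta$ is the delta function of $V^\theta$. Since $F_k\cN=F_k\cD_0\cdot u$, the right side equals $F_{p-c}\cD_\lambda\cdot(\delta\boxtimes u)$, and $\delta\boxtimes u$ lies in $F_c\cM|_\Omega$. This proves Theorem~\ref{main}. \qed

\section{Global sections in the split case}

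This section is a complement and is not needed for Theorem~\ref{main}. In \cite[\S 6]{DV2}, the tempered case of the signature conjecture of \cite{SV} is deduced using global information about the split Hodge filtration. That information also follows from the argument of Lemma~\ref{lem:dual}.

\begin{prop}
In the setting of Theorem~\ref{thm:split}, we have $\mathrm{H}^i(\cB,F_p\cM)=0$ for $i>0$, and $\Gamma(F_p\cM)=F_pU(\fg)\cdot u$. In particular, $\Gamma(\gr^F\cM)=\gr^F\Gamma(\cM)$ is a graded quotient of $\Sym(\fg/\fk)$.
\end{prop}

\begin{proof}
The complex $\cC=\cD_0\otimes\bigwedge^\bullet\fk$, its filtered augmentation $\varepsilon\colon\cC\to\cM$, and the anti-involution of $\cD_0$ are all defined globally. Both $\cC$ and $\cM$ are self-dual in the filtered derived category, with the same shift. For $\cC$ this is Poincar\'e duality for the unimodular Lie algebra $\fk$. Dualizing $\varepsilon$ thus gives $\varepsilon'\colon\cM\to\cC$. The composite $\varepsilon\varepsilon'$ is invertible on $Q$, so it is a non-zero scalar. Hence $F_p\cM$ is a retract of $F_p\cC$ in the derived category of sheaves.

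The structure sheaf of $T^*\cB$ has no higher cohomology \cite{He}, and its global sections are a quotient of $\Sym\fg$ \cite{K}. So $F_k\cD_0$ has no higher cohomology, and $F_kU(\fg)$ maps onto $\Gamma(F_k\cD_0)$. It follows that the hypercohomology of $F_p\cC$ vanishes in positive degrees and is a quotient of $F_pU(\fg)$ in degree zero. Passing to the retract gives the first two assertions. The last follows because $\fk$ kills $u$.
\end{proof}

\end{document}
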